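\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Tor}{\mathsf{Tor}}
\DeclareMathOperator{\Coker}{\mathsf{Coker}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\Jac}{\mathsf{Jac}}
\DeclareMathOperator{\Sub}{\mathsf{Sub}}
\newcommand{\lten}{\overset{\mathbf{L}}{\otimes}}
\newcommand{\A}{\bar{A}}
\newcommand{\B}{\bar{B}}
\newcommand{\Gb}{\bar{\Gamma}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Db}{\mathcal{D}^{\mathrm{b}}}
\newcommand{\Kb}{\mathcal{K}^{\mathrm{b}}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\sE}{\underline{\mathcal{E}}}
\newcommand{\Ll}{\mathcal{L}}

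\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[The ubiquity theorem]{A short proof of the ubiquity theorem for generalized cluster categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amiot, Reiten and Todorov proved that the stable category of a stably 2-Calabi-Yau Frobenius category is a generalized cluster category, provided that some cluster-tilting object has a suitably graded frozen Jacobian algebra as its endomorphism algebra. We give a short proof, in which the equivalence is induced by the projection of a Ginzburg dg algebra onto its zeroth cohomology. The proof needs neither the Calabi-Yau hypothesis nor the minimality of the Jacobian relations, and the grading serves only to produce the algebra of global dimension at most 2.
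\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

We work over an algebraically closed field $k$ of any characteristic. The cluster category of an acyclic quiver was introduced in \cite{BMRRT}. Amiot \cite{Ami} extended the construction in two ways, attaching a category $\Cc_\Lambda$ to an algebra $\Lambda$ of global dimension at most 2 and a category $\Cc_{(Q,W)}$ to a quiver with potential. Under a finiteness condition, these categories are 2-Calabi-Yau (2-CY) and have a cluster-tilting object. Other categories with these two properties arise as stable categories of Frobenius categories, such as the categories $\Ee_w$ attached in \cite{BIRSc} to the elements $w$ of a Coxeter group.

Following special cases in \cite{Ami,AIRT}, Amiot, Reiten and Todorov showed that every $\sE_w$ is of the form $\Cc_\Lambda$. They derived this from their main theorem \cite[Theorem 3.1]{ART}, which concerns a stably 2-CY Frobenius category $\Ee$ with a cluster-tilting object $T$ such that $B=\End_\Ee(T)$ is a graded frozen Jacobian algebra. Under four hypotheses (H1)--(H4), it states that the degree zero part $\A$ of $\End_{\sE}(T)$ has global dimension at most 2 and that $\Cc_{\A}\simeq\sE$. Their proof splits two bimodule resolutions according to the grading and identifies the pieces. It then applies the universal property of the triangulated hull to obtain a functor, and shows by a separate argument that this functor is injective on endomorphisms.

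In this paper we prove their theorem (Theorem~\ref{main}) by another route. Let $\Gamma$ be the relative Ginzburg dg algebra, so that $H^0\Gamma=B$. The projection $\Gamma\to B$ gives a functor
\[ \per\Gamma\longrightarrow\per B\simeq\Kb(\add T)\longrightarrow\sE .\]
It kills the projective module at each frozen vertex. It sends the simple module at any other vertex to a four-term complex, which is acyclic because a single matrix presents both the right and the left simple module (Proposition~\ref{acyclic}). So the functor descends to the cluster category of the non-frozen part of the quiver with potential. On endomorphisms it is the identity by construction, and therefore it is an equivalence. No bimodule resolution, orbit category or injectivity argument is involved, and both (H2) and the 2-CY hypothesis can be dropped.

The idea of describing a stable category by deleting vertices from a dg path algebra is due to de Thanhoffer de V\"olcsey and Van den Bergh \cite{TV} and to Kalck and Yang \cite{KY}. Together with the work of Wu \cite{Wu}, this is the closest to our approach. To recover a stable category from $B$, these papers start from a dg algebra \emph{quasi-isomorphic} to $B$. For $\Gamma$ this asks for exactness at the frozen vertices too (compare \cite{Pre}), which is not among the hypotheses of \cite{ART}. Our point is that no quasi-isomorphism is needed, and that exactness at the other vertices is automatic. The realization theorems of Keller and Liu \cite{KL} and Tomonaga \cite{Tom} construct some potential from a Calabi-Yau structure on a dg enhancement in characteristic zero (or, in \cite{Tom}, a twisted substitute in general), whereas here the potential is prescribed. A graded counterpart of the result on $\sE_w$ was obtained by Kimura \cite{Kim}.

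Besides general facts on exact and triangulated categories, we rely on two theorems: Amiot's theorem on the canonical cluster-tilting object, and Keller's description of $\Cc_\Lambda$ by a quiver with potential. Neither involves a Frobenius category. Both also underlie \cite{ART}, where the second enters through its consequence for endomorphism algebras.

Section 1 recalls these theorems and proves two known lemmas. Section 2 treats the four-term complex, and section 3 proves the main theorem. In section 4 we deduce the result on $\sE_w$, and section 5 contains an example.

\subsection*{Notations}
Modules are right modules unless we say otherwise. Paths are composed like maps, so an arrow $a$ with source $s(a)$ and target $t(a)$ satisfies $a=e_{t(a)}ae_{s(a)}$. For a dg algebra $R$, we write $\Dd R$ for the derived category, $\per R$ for the thick subcategory generated by $R$, and $\Db R$ for the subcategory of dg modules with finite dimensional total cohomology. Bounded homotopy categories are denoted by $\Kb$.

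Frobenius categories are $\Hom$-finite with split idempotents, so they and their stable categories are Krull-Schmidt. If only $\sE$ is assumed to be Krull-Schmidt, one may pass to the idempotent completion of $\Ee$, which changes neither $\sE$ nor $\End_\Ee(T)$.

\section{Background}

\subsection{Frobenius categories and cluster-tilting objects}\label{frob}
Let $\Ee$ be a Frobenius category. The functor $\Ee\to\sE$ extends to a triangle functor $\Kb(\Ee)\to\sE$ which kills the acyclic complexes, that is, those spliced from conflations \cite{KV}. If a composition $gu$ is a deflation, then so is $g$ \cite[Proposition 7.6]{Buh}. Hence $g$ is a deflation as soon as $\Hom(P,g)$ is surjective for all projective objects $P$. The dual statement holds for inflations.

An object $T$ of a Frobenius category, or of a $\Hom$-finite triangulated category, is \emph{cluster-tilting} if $\add T=\{X\mid \Ext^1(T,X)=0\}$. A cluster-tilting object of $\Ee$ remains so in $\sE$. In the triangulated case, completing a right $\add T$-approximation of an object $X$ gives a triangle
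\begin{equation}\label{approx}
T''\to T'\to X\to T''[1]\quad\text{with } T',T''\in\add T .
\end{equation}

\begin{lem}[{Keller-Reiten \cite[Lemma 4.5]{KR}}]\label{KR}
Let $G:\Cc\to\Cc'$ be a triangle functor between $\Hom$-finite triangulated categories. If $T$ and $GT$ are cluster-tilting and $G$ restricts to an equivalence $\add T\to\add GT$, then $G$ is an equivalence.
\end{lem}

\begin{proof}
By \eqref{approx}, $\Hom(T,X)$ is the cokernel of $\Hom(T,T'')\to\Hom(T,T')$, and likewise after applying $G$. So $G$ is bijective on $\Hom(T,X)$ for all $X$, hence on all $\Hom(T[n],X)$. Using \eqref{approx} in the first variable and the five lemma, we see that $G$ is fully faithful. Its essential image contains $\add GT$ and is closed under cones, so it is all of $\Cc'$.
\end{proof}

\subsection{Jacobian algebras and Ginzburg dg algebras}\label{ginzburg}
A \emph{frozen quiver with potential} $(Q,W,F)$ consists here of a finite quiver $Q$, a linear combination $W$ of cycles of length at least 3, and a set $F_0$ of \emph{frozen} vertices. The other vertices are \emph{mutable}, and $F_1$ is the set of arrows with both ends frozen. This includes the reduced frozen quivers with potential of \cite{ART}.

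A cycle of length $m$ has $m$ rotations, counted with multiplicity. The cyclic derivative $\partial_aW$ is obtained by replacing each cycle of $W$ by the sum of the paths $p$ such that $ap$ is one of its rotations. For arrows $a,b$ with $t(a)=s(b)$, define $h_{ab}$ in the same way from the rotations of the form $bap$. Then
\begin{equation}\label{hessian}
\partial_bW=\sum_{a:\,t(a)=s(b)}a\,h_{ab}\qquad\text{and}\qquad \partial_aW=\sum_{b:\,s(b)=t(a)}h_{ab}\,b .
\end{equation}
The \emph{frozen Jacobian algebra} \cite{BIRSm} is $\Jac(Q,W,F)=kQ/\langle\partial_aW,\ a\notin F_1\rangle$.

The \emph{relative Ginzburg dg algebra} $\Gamma=\Gamma(Q,W,F)$ (see \cite{Gin,Wu}) is the path algebra of the following graded quiver. It has the arrows of $Q$ in degree $0$, an arrow $a^*:t(a)\to s(a)$ of degree $-1$ for each $a\notin F_1$, and a loop $z_i$ of degree $-2$ at each mutable vertex $i$. The differential is given by
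\[ da=0,\qquad da^*=\partial_aW,\qquad dz_i=\sum_{s(b)=i}b^*b-\sum_{t(a)=i}aa^* .\]
We have $d^2=0$ by \eqref{hessian}, and $H^0\Gamma=\Jac(Q,W,F)$. We omit $F$ from the notation when $F_0$ is empty.

Put $e=\sum_{j\in F_0}e_j$. Let $\bar Q$ be the full subquiver of $Q$ on the mutable vertices and $\bar W$ the image of $W$ in $k\bar Q$. Comparing generators and differentials gives
\[ \Gb:=\Gamma/\Gamma e\Gamma=\Gamma(\bar Q,\bar W).\]
The next lemma expresses the known fact that deleting vertices is a localization \cite[Corollary 7.3]{Kel}, \cite[Theorem 7.1]{KY}.

\begin{lem}\label{delete}
Let $\Phi$ be a triangle functor from $\per\Gamma$ to a triangulated category with split idempotents. If $\Phi(e\Gamma)=0$, then $\Phi$ factors up to isomorphism through $\pi=-\lten_\Gamma\Gb:\per\Gamma\to\per\Gb$.
\end{lem}

\begin{proof}
Let $\Ll$ be the localizing subcategory of $\Dd\Gamma$ generated by $e\Gamma$. It is killed by $-\lten_\Gamma\Gb$. Cutting each path at its last visit to $F_0$ gives $\Gamma e\Gamma=\bigoplus_p p\Gamma$, where $p$ runs through the paths which start in $F_0$ and do not meet $F_0$ again. Since $\Gamma$ lives in degrees $\leq0$, the sums over the $p$ of degree $\geq -n$ form an exhaustive chain of dg submodules. The successive quotients are direct sums of shifts of modules $e_j\Gamma$ with $j\in F_0$. Thus $\Gamma e\Gamma\in\Ll$. Moreover $\Hom_{\Dd\Gamma}(\Ll,\Gb)=0$, because $\Gb e=0$. Hence for all $n$
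\[ \Hom_{\Dd\Gamma/\Ll}(\Gamma,\Gamma[n])\simeq\Hom_{\Dd\Gamma}(\Gamma,\Gb[n])\simeq\Hom_{\Dd\Gb}(\Gb,\Gb[n]).\]
This bijection is induced by $\pi$, since $\Gamma\to\Gb$ is the unit of the adjunction.

By \cite[Theorem 2.1]{Nee}, the functor $\per\Gamma/\thick(e\Gamma)\to\Dd\Gamma/\Ll$ is fully faithful. By d\'evissage, $\pi$ therefore induces a fully faithful functor $\per\Gamma/\thick(e\Gamma)\to\per\Gb$. The image contains $\Gb$, so its idempotent completion is $\per\Gb$. Finally, a triangle functor to a category with split idempotents extends to the idempotent completion of its source \cite[Theorem 1.5]{BS}.
\end{proof}

\subsection{Generalized cluster categories}

\begin{thm}[{Amiot \cite[Theorem 2.1 and section 3]{Ami}}]\label{amiot}
Let $\Gamma=\Gamma(Q,W)$, and assume that $H^0\Gamma=\Jac(Q,W)$ is finite dimensional. Then $\Db\Gamma\subset\per\Gamma$, and $\Cc_{(Q,W)}:=\per\Gamma/\Db\Gamma$ is $\Hom$-finite and 2-CY. The object $\Gamma$ is cluster-tilting in $\Cc_{(Q,W)}$, and the canonical map $H^0\Gamma\to\End_{\Cc_{(Q,W)}}(\Gamma)$ is bijective.
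\end{thm}

For a finite dimensional algebra $\Lambda$ of global dimension at most 2, the category $\Cc_\Lambda$ is the triangulated hull of $\Db\Lambda/\mathbb{S}[-2]$, where $\mathbb{S}$ is the Serre functor. We use it only through the following result. It combines the description of $\Cc_\Lambda$ by the derived 3-preprojective algebra \cite[section 4]{Ami} with the computation of that dg algebra in \cite[Theorem 6.10]{Kel}.

\begin{thm}[Keller]\label{keller}
Let $\Lambda=kQ'/I$ have global dimension at most 2, with $I$ admissible, and let $J$ be the arrow ideal of $kQ'$. Let $r_1,\dots,r_m$ be relations which generate $I$ and give a basis of $I/(JI+IJ)$. Form $Q''$ by adding to $Q'$ an arrow $a_j:t(r_j)\to s(r_j)$ for each $j$, and put $W''=\sum_j a_jr_j$. If $\Jac(Q'',W'')$ is finite dimensional, then there is a triangle equivalence $\Cc_\Lambda\simeq\Cc_{(Q'',W'')}$ taking $\Lambda$ to $\Gamma(Q'',W'')$.
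\end{thm}

\section{An acyclic complex}

\subsection{Setup}\label{setup}
Let $\Ee$ be a Frobenius category with a cluster-tilting object $T$ such that
\[ B:=\End_\Ee(T)=\Jac(Q,W,F).\]
As in \cite[subsection 2.1]{ART}, it is understood that $Q$ is the quiver of $B$. Thus $T=\bigoplus_{i\in Q_0}T_i$ with $T_i$ indecomposable, an arrow $a$ is a morphism $T_{s(a)}\to T_{t(a)}$, and the arrows generate the radical of $B$. Keeping the labels of \cite{ART}, we assume:

\medskip
(H1) The indecomposable projective-injective objects of $\Ee$ are the $T_j$ with $j\in F_0$.

\medskip\noindent
Then $\B:=\End_{\sE}(T)=B/BeB=\Jac(\bar Q,\bar W)=H^0\Gb$, and this algebra is finite dimensional. We write $S_i$ and $S_i'$ for the simple right and left modules at a vertex $i$.

\subsection{The complex at a mutable vertex}
Fix a mutable vertex $i$. Let $a$ run through the arrows ending at $i$, and $b$ through those starting at $i$. None of them lies in $F_1$, so by \eqref{hessian} we have a complex
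\[ C_i:\qquad T_i\xrightarrow{\ f=(b)\ }U=\bigoplus_bT_{t(b)}\xrightarrow{\ h=(h_{ab})\ }V=\bigoplus_aT_{s(a)}\xrightarrow{\ g=(a)\ }T_i .\]
Complexes of this shape appear in \cite{BIRSm}. In \cite{ART} they are identified, using (H2) and the 2-CY property, with the 2-almost split sequences of \cite{IY}. We argue directly instead.

\begin{prop}\label{acyclic}
The complex $0\to T_i\to U\to V\to T_i\to0$ is acyclic in $\Ee$, and the following sequence of left $B$-modules is exact:
\begin{equation}\label{left}
0\to Be_i\xrightarrow{(a)}\bigoplus_aBe_{s(a)}\xrightarrow{(h_{ab})}\bigoplus_bBe_{t(b)}\xrightarrow{(b)}Be_i\to S'_i\to0 .
\end{equation}
\end{prop}

\begin{proof}
The defining relations of $B$ which end at $i$ are the $\partial_bW$, and those which start at $i$ are the $\partial_aW$. So by \eqref{hessian}, the usual presentations of $S_i$ and $S_i'$ by arrows and relations are the exact sequences
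\begin{gather}
\Hom(T,U)\to\Hom(T,V)\to\Hom(T,T_i)\to S_i\to0,\label{p1}\\
\Hom(V,T)\to\Hom(U,T)\to\Hom(T_i,T)\to S_i'\to0.\label{p2}
\end{gather}
This does not require the relations to be minimal. Indeed, write $B=kQ/I$ and let $J$ be the arrow ideal. Then $\Hom(T,V)=e_iJ/e_iJI$, and its submodule $e_iI/e_iJI$ is generated by the relations ending at $i$. The same holds on the other side.

Let $P=\bigoplus_{j\in F_0}T_j$. Since $S_ie=0$, multiplying \eqref{p1} by $e$ gives an exact sequence
\[ \Hom(P,U)\to\Hom(P,V)\to\Hom(P,T_i)\to0 .\]
By (H1) and subsection~\ref{frob}, the map $g$ is a deflation, and so is the map $U\to X$ induced by $h$, where $X$ is the kernel of $g$. Dually, \eqref{p2} shows that $f$ and the induced map $\Coker f\to V$ are inflations. Hence $f$ is a kernel of $h$, and thus of $U\to X$. We obtain conflations $T_i\to U\to X$ and $X\to V\to T_i$, which proves the first claim. In particular $g$ is a cokernel of $h$, so \eqref{p2} extends to \eqref{left}.
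\end{proof}

\section{Main theorem}

\subsection{Statement}
We consider two conditions on a degree map $\varphi:Q_1\to\{0,1\}$.

\medskip
(H3) Every cycle occurring in $W$ has degree 1.

\smallskip
(H4) Every arrow from a mutable vertex to a frozen vertex has degree 1.

\medskip\noindent
Under (H3) the algebra $B$ is graded, and we put $A=B_0$ and $\A=A/AeA=\B_0$.

\begin{thm}\label{main}
Let $\Ee$, $T$ and $B=\Jac(Q,W,F)$ be as in subsection~\ref{setup}, so that (H1) holds. Then there is a triangle equivalence $\Cc_{(\bar Q,\bar W)}\simeq\sE$ taking $\Gb$ to $T$. If moreover $\varphi$ satisfies (H3) and (H4), then
\begin{itemize}
\item[(a)] the global dimension of $\A$ is at most 2;
\item[(b)] there is a triangle equivalence $\Cc_{\A}\simeq\sE$ taking $\A$ to $T$.
\end{itemize}
\end{thm}

Parts (a) and (b) contain \cite[Theorem 3.1]{ART}. That theorem assumes in addition that $\sE$ is 2-CY and that the relations $\partial_aW$, $a\notin F_1$, are minimal (H2).

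\subsection{The algebra $\A$}
In this subsection we assume (H3) and (H4).

\begin{prop}\label{gldim}
The algebra $\A$ has global dimension at most 2, and there is a triangle equivalence $\Cc_{\A}\simeq\Cc_{(\bar Q,\bar W)}$ taking $\A$ to $\Gb$.
\end{prop}

\begin{proof}
Let $i$ be mutable. By (H3), the maps in \eqref{left} are homogeneous if we place the generators of the four projective terms in degrees $1$, $1-\varphi(a)$, $\varphi(b)$ and $0$. Taking the part of degree $0$ gives an exact sequence
\begin{equation}\label{res}
0\to\bigoplus_{t(a)=i,\ \varphi(a)=1}Ae_{s(a)}\to\bigoplus_{s(b)=i,\ \varphi(b)=0}Ae_{t(b)}\to Ae_i\to S_i'\to0 .
\end{equation}
By (H4), the vertices $t(b)$ occurring here are mutable, and for each mutable $j$ we have $eAe_j=0$, so that $Ae_j=\A e_j$. The first term embeds in the second, so it too is annihilated by $e$. Hence the vertices $s(a)$ occurring here are also mutable. Thus \eqref{res} is a projective resolution over $\A$, and the first claim follows.

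We have $\A=\Jac(\bar Q,\bar W)_0=kQ'/I$. Here $Q'$ is obtained from $\bar Q$ by removing its arrows $a_1,\dots,a_m$ of degree 1, and $I$ is generated by the $r_j=\partial_{a_j}\bar W$. The resolutions \eqref{res} are minimal, since the cycles of $W$ have length at least 3. So if $J$ is the arrow ideal of $kQ'$ and $S=kQ'/J$, then $\Tor_2^{\A}(S,S)$ has dimension $m$. This space is isomorphic to $I/(JI+IJ)$ \cite{Bon}, which the $r_j$ span. Hence they give a basis of it. By (H3), $\bar W$ equals $\sum_ja_jr_j$ up to rotation of cycles. Now Theorem~\ref{keller} gives the second claim.
\end{proof}

\subsection{The triangle functor}
No grading is used in this subsection. The projection $\Gamma\to H^0\Gamma=B$ is a morphism of dg algebras, so we have a triangle functor
\[ \Phi:\per\Gamma\xrightarrow{\ -\lten_\Gamma B\ }\per B\simeq\Kb(\add T)\longrightarrow\sE .\]
It takes $e_j\Gamma$ to $T_j$, and on the endomorphisms of $\Gamma$ it induces the projection $B\to\B$. Let $q:\per\Gb\to\Cc_{(\bar Q,\bar W)}$ be the quotient functor.

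\begin{prop}\label{functor}
There is a triangle functor $G:\Cc_{(\bar Q,\bar W)}\to\sE$ with $Gq\pi\simeq\Phi$.
\end{prop}

\begin{proof}
By (H1) we have $\Phi(e\Gamma)=0$. So Lemma~\ref{delete} gives $\Phi\simeq\bar\Phi\pi$ for a triangle functor $\bar\Phi:\per\Gb\to\sE$. We must show that $\bar\Phi$ kills $\Db\Gb$. By truncation and composition series, this triangulated category is generated by the simple $\B$-modules $S_i$, with $i$ mutable.

Fix such an $i$. The nontrivial paths ending at $i$ span the dg submodule
\[ M_i=z_i\Gamma\oplus\bigoplus_{s(b)=i}b^*\Gamma\oplus\bigoplus_{t(a)=i}a\Gamma \]
of $e_i\Gamma$, with differential
\[ dz_i=\sum_bb^*b-\sum_aaa^*,\qquad db^*=\sum_aa\,h_{ab},\qquad da=0 .\]
Let $K_i$ be the cone of the inclusion $M_i\to e_i\Gamma$. It has a finite filtration whose subquotients are shifts of modules $e_j\Gamma$. So it is perfect, and its derived tensor products are the ordinary ones.

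On the one hand, $M_i\otimes_\Gamma\Gb$ is the span of the nontrivial paths in $e_i\Gb$, so $\pi K_i\simeq S_i$. On the other hand, the $a^*$ act by zero on $B$, so $K_i\otimes_\Gamma B$ is, up to signs, the complex
\[ e_iB\xrightarrow{(b)}\bigoplus_be_{t(b)}B\xrightarrow{(h_{ab})}\bigoplus_ae_{s(a)}B\xrightarrow{(a)}e_iB ,\]
that is, $\Hom(T,C_i)$. Therefore $\bar\Phi S_i\simeq\Phi K_i$ is the image of $C_i$ in $\sE$. This is zero by Proposition~\ref{acyclic}.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The functor $G$ takes $e_i\Gb$ to $T_i$. By Theorem~\ref{amiot}, the object $\Gb$ is cluster-tilting with endomorphism algebra $\B$, and $q\pi$ induces the projection $B\to\B$ on endomorphisms. Since $Gq\pi\simeq\Phi$ induces the same projection, $G$ induces the identity of $\B$. Hence $G$ restricts to an equivalence $\add\Gb\to\add T$, and it is an equivalence by Lemma~\ref{KR}. Parts (a) and (b) now follow from Proposition~\ref{gldim}.
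\end{proof}

\section{Categories attached to elements of Coxeter groups}

We recall how the result on $\sE_w$ follows. The orientation and the grading below are those of \cite[section 4]{ART}.

\subsection{The category and its quiver}
Let $\Delta$ be a finite graph without loops, $\Pi$ its completed preprojective algebra, and $s_{u_1}\cdots s_{u_l}$ a reduced expression of an element $w$ of its Coxeter group. Put $I_i=\Pi(1-e_i)\Pi$ and $\Pi_w=\Pi/I_{u_l}\cdots I_{u_1}$. Let $\Ee_w=\Sub\Pi_w$ be the category of submodules of free $\Pi_w$-modules of finite rank. Deleting the vertices of $\Delta$ which do not occur in the expression does not change $\Pi_w$, so we assume that all of them occur. Call $u_r$ the \emph{type} of the position $r$, and let $m_i$ be the last position of type $i$. Orient each edge of $\Delta$ as $\alpha:i\to j$ with $m_i<m_j$, and let $\alpha^*$ be the opposite arrow.

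The quiver $Q$ has vertices $1,\dots,l$, of which the $m_i$ are frozen. It has two kinds of arrows.
\begin{itemize}
\item A \emph{left arrow} goes from each vertex to the preceding vertex of the same type, if there is one.
\item Let $\beta:i\to j$ be one of the $\alpha$ or $\alpha^*$, and let $r$ have type $i$. Consider the vertices $r'>r$ of type $j$ such that no vertex strictly between $r$ and $r'$ has type $i$. If there are any, a \emph{right arrow} labelled $\beta$ goes from $r$ to the last of them.
\end{itemize}
The potential $W$ is the sum of the cycles formed by two consecutive right arrows with labels $\alpha$ and $\alpha^*$ and a path of left arrows, with a sign given by the order of the two labels.

\begin{thm}[{\cite[Theorem III.2.8]{BIRSc}, \cite[section 6]{BIRSm}}]\label{birs}
The category $\Ee_w$ is Frobenius and stably 2-CY. The modules $T_r=e_{u_r}(\Pi/I_{u_r}\cdots I_{u_1})$ are the indecomposable summands of a cluster-tilting object $T$, and the $T_{m_i}$ are the indecomposable projective-injective objects. The algebra $\End_{\Ee_w}(T)$ is the completion of $\Jac(Q,W,F)$ at the arrow ideal.
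\end{thm}

The completion can be omitted. Give a right arrow $r\to r'$ the weight $l-(r'-r)$, and a left arrow $r'\to r$ the weight $r'-r$. These weights are positive, and $W$ is homogeneous of weight $2l$. So the completion is the product of the homogeneous components of $\Jac(Q,W,F)$. Being finite dimensional, it equals their sum.

\subsection{The grading}
Let $\varphi$ take the value 1 on the right arrows with a label $\alpha^*$, and 0 on all other arrows.

\begin{cor}[{\cite[Theorem 4.4]{ART}}]
For each $w$ there is a triangle equivalence $\sE_w\simeq\Cc_{\A}$, where $\A$ has global dimension at most 2.
\end{cor}

\begin{proof}
Condition (H1) is part of Theorem~\ref{birs}, and (H3) is clear from the form of $W$. For (H4), consider an arrow $r\to m_j$ of degree 0. No left arrow ends at $m_j$, so it is a right arrow with a label $\alpha:i\to j$. Then $r\leq m_i<m_j$, and no vertex strictly between $r$ and $m_j$ has type $i$. Hence $r=m_i$ is frozen. So Theorem~\ref{main} applies.
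\end{proof}

\section{Example}

Let $\Ee$ be the category of finite dimensional modules over the preprojective algebra of type $A_2$. Let $T_1$ be a simple module, $T_2$ its injective hull and $T_3$ its projective cover. Then $T=T_1\oplus T_2\oplus T_3$ is cluster-tilting. Its quiver is the cycle with arrows $b:1\to2$, $c:2\to3$ and $a:3\to1$, and the relations are $ac=0=cb$. So we can take $W=bac$ and $F_0=\{2,3\}$.

Here $h_{ab}=c$, and Proposition~\ref{acyclic} gives the exact sequence
\[ 0\to T_1\xrightarrow{\ b\ }T_2\xrightarrow{\ c\ }T_3\xrightarrow{\ a\ }T_1\to0 ,\]
in which the image of $c$ is the other simple module. The dg algebra $\Gb$ is $k[z_1]$, with $z_1$ in degree $-2$ and zero differential. Conditions (H3) and (H4) force $\varphi(b)=1$ and $\varphi(a)=\varphi(c)=0$. Thus $\A=k$, and Theorem~\ref{main} identifies $\sE$ with the cluster category of type $A_1$.

\end{document}
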